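\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\def\RM{\mathbb{R}}
\def\ZM{\mathbb{Z}}
\def\CM{\mathbb{C}}
\def\HM{\mathbb{H}}
\def\f{\varphi}
\def\e{\varepsilon}
\def\m{\mathfrak{m}}
\def\cO{\mathcal{O}}
\def\ord{\mathrm{ord}}
\def\htop{h_{\mathrm{top}}}

\newtheorem{ede}{Definition}[section]
\newtheorem{ath}[ede]{Theorem}
\newtheorem{elem}[ede]{Lemma}
\newtheorem{ere}[ede]{Remark}
\newtheorem{ecor}[ede]{Corollary}

\title[Entropy of holomorphic transformations of LCK manifolds]{The entropy of holomorphic transformations of locally conformally K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every biholomorphism of a compact locally conformally K\"ahler manifold with potential, of a Kato manifold, or of a locally conformally K\"ahler Oeljeklaus--Toma manifold has zero topological entropy. The main step uses no metric: if a compact complex manifold contains a non-separating strictly pseudoconvex hypersurface, then every biholomorphism fixing the homology class of this hypersurface has zero entropy.
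\end{abstract}

\maketitle

\section{Introduction}

Let us first fix the setting. A Hermitian form $\omega$ on a compact connected complex manifold $(M,J)$ of dimension $n\ge2$ is \emph{locally conformally K\"ahler} (LCK) if $d\omega=\theta\wedge\omega$ for a closed one-form $\theta$, the Lee form. We always suppose that $\theta$ is not exact. Some cover of $M$ then carries a K\"ahler metric on which the deck group acts by homotheties.

Apart from surfaces, the examples in the literature belong to three classes or are obtained from them by blowing up (see \cite{ovb,book}):
\begin{itemize}
\item the LCK manifolds \emph{with potential}, whose K\"ahler cover has a positive automorphic potential. They include the Vaisman and the Hopf manifolds.
\item the \emph{Oeljeklaus--Toma} (OT) manifolds which are quotients of $\HM^s\times\CM$, see \cite{ot}.
\item the \emph{Kato manifolds}, which contain a non-separating copy of a neighbourhood of $S^{2n-1}\subset\CM^n$. They have $b_1=1$, and many of them are LCK, see \cite{ka1,br,iop}.
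\end{itemize}
The last class is a special case of the following notion, studied in \cite{ka2}.

\begin{ede}
A \emph{shell} in $M$ is a compact, connected, strictly pseudoconvex real hypersurface $\Sigma$ such that $M\setminus\Sigma$ is connected. Its \emph{class} is its Poincar\'e dual in $H^1(M,\ZM)$.
\end{ede}

Moroianu and Ornea \cite{mo} compared the affine, conformal and holomorphic transformations of an LCK manifold, and pointed out how little is known about them away from the Vaisman case. Conformal vector fields are now understood: they are Killing for the Gauduchon metric \cite{mp}. The group $\mathrm{H}(M,J)$ of biholomorphisms is of a different nature. It is often non-compact, as on Hopf manifolds, and then preserves no metric.

The first invariant of the dynamics of $f\in\mathrm{H}(M,J)$ is its topological entropy $\htop(f)$. On a K\"ahler manifold it is computed by the action of $f$ on cohomology \cite{gr,yo}, and it is often positive. Without the K\"ahler condition cohomology gives no upper bound: compact quotients of $\mathrm{SL}_2(\CM)$ carry holomorphic flows of positive entropy. Cantat \cite{ca} showed, using the classification of surfaces, that biholomorphisms of non-K\"ahler surfaces have zero entropy. We consider the analogous question in higher dimension: \emph{can a biholomorphism of a compact LCK manifold have positive entropy?} We prove that:
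\begin{itemize}
\item if $n\ge3$ and $M$ contains a shell, every biholomorphism fixing the class of the shell has zero entropy (Theorem \ref{shell}). This covers all holomorphic flows on $M$, and all biholomorphisms if $b_1(M)=1$.
\item every biholomorphism of a manifold in one of the three classes above, or of a modification of such a manifold over finitely many points, has zero entropy (Theorem \ref{main}). Hence $\mathrm{H}(M,J)$ acts on cohomology through a virtually nilpotent group (Corollary \ref{nilp}).
\end{itemize}

Following Gromov \cite{gr}, we bound the entropy by volumes of graphs. These volumes have no cohomological meaning here. We estimate them instead by polynomial approximation and B\'ezout's theorem, an idea which goes back to Yomdin \cite{yo,yo2}. The estimate is useful once one controls how far the iterates of $f$ spread a small ball along a cyclic cover of $M$. In the presence of a shell, this control comes from the local algebra of the point which closes one end of the cover.

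\begin{ere}{\rm
We do not settle the question for an arbitrary compact LCK manifold, and a purely local argument is unlikely to do so. On an OT manifold with several complex places, multiplication by a totally positive unit having no power in the defining group of units has positive entropy. The proof that these manifolds are never LCK is arithmetic \cite{dv}.}
\end{ere}

\section{Entropy and volume}

We denote by $\Delta_r$ the polydisc of radius $r$, and by $C,c$ positive constants which may change from line to line.

Let $f$ be a biholomorphism of a compact connected complex manifold $Z$ of dimension $q$, with a Hermitian form $\omega$. Put $\omega_k:=\sum_{j<k}(f^j)^*\omega$. For $A\subset Z$, let $B_k(A,r)$ be the set of points whose first $k$ iterates stay $r$-close to those of some point of $A$. We use Gromov's inequality in the following form.

\begin{elem}\label{gromov}
If $\mu$ is an ergodic invariant probability measure, $\mu(A)>0$ and $r>0$, then
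$$h_\mu(f)\le\limsup_{k\to\infty}\frac1k\log\int_{B_k(A,r)}\omega_k^q .$$
In particular, $\htop(f)=0$ if $\int_Z\omega_k^q$ grows polynomially.
\end{elem}

\begin{proof}
Lelong's inequality for the graph of $(\mathrm{id},f,\dots,f^{k-1})$ in a product of coordinate balls gives $\int_{B_k(x,\e)}\omega_k^q\ge c(\e)$ for all $x$ and $k$. For $\e<r$, the integral in the statement is thus at least $c(\e)$ times the cardinality of any $(k,2\e)$-separated subset of $A$. We conclude by \cite[Theorem 1.1]{kat} and the variational principle.
\end{proof}

\begin{elem}\label{bezout}
Let $\Phi:\Delta_2\subset\CM^s\to\CM^s$ be holomorphic with $|\Phi|\le B$, and let $D\ge1$. Then $\Phi$ has at most $C(s,B)D^s$ zeros in $\Delta_1$ at which $|\det d\Phi|\ge e^{-D}$.
\end{elem}

\begin{proof}
The first two derivatives of $\Phi$ are bounded on $\Delta_{3/2}$. At such a zero $x$ we therefore have $|\Phi(x+v)|\ge ce^{-D}|v|$ for $|v|\le2r$, where $r=c'e^{-D}$. The balls of radius $r$ around these zeros are disjoint, and $|\Phi|\ge cre^{-D}$ on their boundaries. A Taylor polynomial of $\Phi$ of degree $CD$ approximates $\Phi$ on $\Delta_{3/2}$ with a smaller error. By Rouch\'e's theorem it has an isolated zero in each ball, and B\'ezout's inequality applies.
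\end{proof}

Now let $\tilde Z\to Z$ be a $\ZM$-cover with finitely many components. Let $\gamma$ generate the deck group, and let $\rho$ be a smooth function with $\rho\circ\gamma=\rho-1$. Suppose given a bounded holomorphic map $P:\{\rho<0\}\to\CM^N$, and put
$$\mathcal J:=|\Lambda^qdP|_\omega .$$
We fix finitely many charts $\f:\Delta_4\to\tilde Z$, each extending to a neighbourhood of $\overline{\Delta_4}$, on whose images $\rho$ varies by at most $1$. We choose them so that the $\gamma$-translates of the sets $\f(\Delta_1)$ cover $\tilde Z$, and we call these translates the \emph{standard charts}.

\begin{elem}\label{volume}
There is a constant $C$ with the following property. Let $l,D\ge2$, let $G_1,\dots,G_q:\Delta_2\to\{\rho<0\}$ be holomorphic, and let $A$ be the set of $x\in\Delta_1$ such that
$$-l\le\rho(G_i(x))\le-2\quad\text{and}\quad\mathcal J(G_i(x))\ge e^{-D}\quad\text{for all }i.$$
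Then $\int_AG_1^*\omega\wedge\dots\wedge G_q^*\omega\le(lD)^C$.
\end{elem}

\begin{proof}
Divide $A$ into at most $Cl^q$ pieces $A'$ as follows. On each piece, and for each $i$, the point $G_i(x)$ lies in $\f_i(\Delta_1)$ for a fixed standard chart $\f_i$, and $|\det d(\pi_iP\f_i)|\ge ce^{-D}$ at $\f_i^{-1}G_i(x)$ for a fixed coordinate projection $\pi_i:\CM^N\to\CM^q$.

On $A'$ the integrand is at most $C$ times a sum of terms $|\det d\Xi|^2$, where $\Xi=(\Xi_1,\dots,\Xi_q)$ and $\Xi_i$ is some coordinate, say the $a_i$-th, of $\f_i^{-1}G_i$. The points with $|\det d\Xi|<1$ contribute at most $C$. By the area formula, the others contribute the integral over $w\in\Delta_1$ of the number of $x\in A'$ with $\Xi(x)=w$ and $|\det d\Xi(x)|\ge1$.

Each such $x$ gives a solution $(x,y_1,\dots,y_q)$, with $y_i=\f_i^{-1}G_i(x)$, of the system
$$\pi_iP\f_i(y_i)-\pi_iPG_i(x)=0,\qquad(y_i)_{a_i}-w_i=0,\qquad 1\le i\le q.$$
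These are $q^2+q$ uniformly bounded holomorphic equations in as many unknowns. Their Jacobian at the solution is $\pm\det d\Xi(x)\prod_i\det d(\pi_iP\f_i)(y_i)$, of modulus at least $ce^{-qD}$. By Lemma \ref{bezout} there are at most $CD^{q^2+q}$ such solutions.
\end{proof}

\begin{elem}\label{jacobian}
If the zero set of $\mathcal J$ has empty interior, there is a constant $C$ such that for $l\ge2$ and $t\ge1$
$$\mathrm{vol}\,\{-l\le\rho\le-2,\ \ \mathcal J<\exp(-C^lt)\}\le Cle^{-t}.$$
\end{elem}

\begin{proof}
For a standard chart $\f$ with image in $\{\rho<0\}$, the function $u_\f:=\log|\Lambda^qd(P\f)|$ is plurisubharmonic, and $u_\f\le C_0$ on $\Delta_3$ with $C_0$ independent of $\f$. Put $M_\f:=1+C_0-\sup_{\Delta_1}u_\f$.

Plurisubharmonic functions $v\le0$ on $\Delta_3$ with $\sup_{\Delta_1}v\ge-1$ satisfy a uniform bound $\int_{\Delta_2}e^{-cv}\le C$ (see \cite[Theorem 4.4.5]{ho}). Apply this to $v=(u_\f-C_0)/M_\f$. We first get $M_{\f'}\le CM_\f$ whenever $\f(\Delta_1)$ meets $\f'(\Delta_1)$.

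Some power $\gamma^a$ preserves each component of $\tilde Z$, so $\f$ is joined to $\gamma^a\f$ by a chain of overlapping charts of bounded length. Hence $M_{\gamma^a\f}\le CM_\f$ for all but finitely many $\f$, and $M_\f\le C^l$ for the $O(l)$ charts meeting $\{-l\le\rho\le-2\}$. The same integral bound now gives the result.
\end{proof}

We shall twice use a theorem of Izumi \cite{iz1,iz2}. Let $\phi:(W,w)\to(X,x)$ be a holomorphic germ from a manifold to a normal space, of generic rank $\dim X$. Then there is a constant $a$ such that
\begin{equation}\label{izumi}
\ord_w(h\circ\phi)\le a\,\ord_x(h)\qquad\text{for all }h\in\cO_{X,x},
\end{equation}
where $\ord$ is the order with respect to the maximal ideal.

\begin{elem}\label{contracted}
Let $\tau$ be a biholomorphism of an $n$-dimensional complex manifold, preserving a compact irreducible analytic subset $Y$. Suppose that $Y$ is sent to a point by a holomorphic map $\phi$ of generic rank $n$, from a neighbourhood of $Y$ to a normal $n$-dimensional space $X$. Then $\htop(\tau|_Y)=0$.
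\end{elem}

\begin{proof}
The canonical principalization of the ideal of $Y$ (see \cite{wl}) is $\tau$-equivariant. It provides a smooth compact divisor $E$ which maps onto $Y$ and is invariant under a power of $\tau$. It suffices to show that this power, still denoted $\tau$, has zero entropy on $E$. It preserves $L:=\cO(-E)|_E$.

Let $x=\phi(Y)$, and let $\mathfrak a_j\subset\cO_{X,x}$ be the ideal of germs whose pull-back vanishes to order at least $j$ along $E$. By \eqref{izumi} its colength is at least $cj^n$. Since $\mathfrak a_j/\mathfrak a_{j+1}$ embeds in $H^0(E,L^j)$, the bundle $L$ is big.

Thus some subspace of some $H^0(E,L^j)$ embeds a projective modification of $E$. The pull-back $\Theta$ of the Fubini--Study form dominates a Hermitian form of $E$ on a Zariski open set. By Crofton's formula, the integral of a product of $n-1$ forms $(\tau^i)^*\Theta$ is an average number of isolated common zeros of $n-1$ sections of $L^j$. It is therefore bounded independently of the exponents $i$, and Lemma \ref{gromov} applies.
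\end{proof}

\section{Manifolds with potential and OT manifolds}

Let $M$ be a compact LCK manifold with potential, $n\ge3$. We use two results of Ornea and Verbitsky. First, $M$ embeds in a Hopf manifold $(\CM^N\setminus\{0\})/\langle\gamma\rangle$, with $\gamma$ a linear contraction, and its preimage $\tilde M$ is the K\"ahler cover of an LCK metric with potential \cite{ov1,book}. We choose $\rho$ on $\tilde M$ with $\rho\circ\gamma=\rho-1$ and put $\theta:=d\rho$. Second, by \cite{ov2},
\begin{equation}\label{hodge}
H^1(M,\CM)=H^{1,0}\oplus\overline{H^{1,0}}\oplus\CM[\theta],
\end{equation}
where $H^{1,0}$ is the space of closed holomorphic one-forms.

Write $\gamma=e^{-R}\gamma_c\gamma_u$ with commuting factors, where $R$ is diagonal with positive entries, $\gamma_c$ is diagonal unitary and $\gamma_u$ is unipotent.

\begin{elem}\label{flow}
The maps $e^{tR}$, $t\in\CM$, preserve $\tilde M$, and uniformly in $y\in\tilde M$
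\begin{equation}\label{level}
\rho(e^{tR}y)=\rho(y)+\mathrm{Re}\,t+O(\log(2+|t|)).
\end{equation}
Moreover, every $\beta\in H^{1,0}$ vanishes on the vector field $R$.
\end{elem}

\begin{proof}
The set $\tilde M\cup\{0\}$ is analytic. The jets of any order of its ideal at $0$ form a $\gamma$-invariant vector space, so $\tilde M$ is invariant under the Zariski closure of $\langle\gamma\rangle$. This group contains the $e^{tR}$.

To prove \eqref{level} we may take $y$ in a compact fundamental domain, and $t=m\in\ZM$. Then $\rho(e^{mR}y)=m+\rho(\gamma_c^m\gamma_u^my)$, and the logarithm of $|\gamma_c^m\gamma_u^my|$ is $O(\log(2+|m|))$.

The link $\tilde M\cap S^{2N-1}$ is strictly pseudoconvex. The field $JR$ is transverse to its contact distribution and preserves it, so it is the Reeb field of a contact form $\eta$. The function $\beta(JR)$ is holomorphic on $M$, hence a constant $b$. On the link, $\beta\wedge(d\eta)^{n-1}=b\,\eta\wedge(d\eta)^{n-1}$, and Stokes' theorem gives $b=0$.
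\end{proof}

\begin{ath}\label{potential}
Every biholomorphism $f$ of a compact LCK manifold with potential of dimension $n\ge3$ has zero entropy.
\end{ath}

\begin{proof}
We take for $P$ the inclusion in $\CM^N$. As $\gamma$ is linear, $\mathcal J\ge e^{-Cl}$ on $\{-l\le\rho\le-2\}$. So Lemma \ref{volume} applies with $D=Cl$, and gives a bound which is polynomial in $l$.

By \eqref{hodge}, $f^*\theta=\kappa\theta+\mathrm{Re}\,\alpha+du$ with $\kappa\in\RM$, $\alpha\in H^{1,0}$ and $u\in C^\infty(M)$. Replacing $f$ by $f^{-1}$ if necessary, we assume $|\kappa|\le1$. Then
$$(f^j)^*\theta=\kappa^j\theta+\mathrm{Re}\,\alpha_j+du_j,\qquad\alpha_j=\sum_{i<j}\kappa^{j-1-i}(f^i)^*\alpha,\qquad|u_j|\le Cj.$$
Fix a chart $\Delta_4\to M$. Let $f_j:\Delta_3\to\tilde M$ be a lift of $f^j$, and $A_j$ the primitive of $\alpha_j$ vanishing at the origin. We have $|A_j|\le e^{Cj}$ and
\begin{equation}\label{spread}
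\rho\circ f_j=\mathrm{Re}\,A_j+\mathrm{const}+O(j).
\end{equation}

Consider the holomorphic maps $G_j(x):=e^{-A_j(x)R}f_j(x)$. By \eqref{level} and \eqref{spread}, the lifts can be chosen so that $-Cj\le\rho\circ G_j\le-2$ for $j\ge1$. By Lemma \ref{flow}, $G_j^*\beta=(f^j)^*\beta$ for every $\beta\in H^{1,0}$. Apply Lemma \ref{volume} to $G_j$ and $n-1$ copies of a fixed standard chart. It shows that the $L^2$ norm of $(f^j)^*\beta$ on $\Delta_1$ grows polynomially.

The eigenvalues of $f^*$ on $H^{1,0}$ thus have modulus at most $1$. Hence the $\alpha_j$ grow polynomially, and so does, by \eqref{spread}, the oscillation of $\rho\circ f_j$. Choosing the lifts $f_j$ anew so that $\sup\rho\circ f_j\in[-3,-2]$, we apply Lemma \ref{volume} to any $n$ of them, in each chart of a finite atlas. This shows that $\int_M\omega_k^n$ grows polynomially, and we conclude by Lemma \ref{gromov}.
\end{proof}

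The OT case is elementary.

\begin{elem}\label{ot}
Every biholomorphism $f$ of an OT manifold $M=(\HM^s\times\CM)/\Gamma$ has zero entropy.
\end{elem}

\begin{proof}
The metric $\sum|dw_i|^2/y_i^2+y_1\cdots y_s|dz|^2$, where $y_i=\mathrm{Im}\,w_i$, descends to $M$. By Liouville's theorem, a lift of $f$ has the form $(w,z)\mapsto(\psi(w),a(w)z+b(w))$, where $\psi$ permutes the factors of $\HM^s$ and acts on them by M\"obius maps $\psi_i$. So $f$ preserves the foliation by the lines $\{w\}\times\CM$ and is transversally isometric.

Along the leaves it multiplies the metric by $|a|^2\prod|\psi_i'|$. The logarithm of this factor is pluriharmonic on $M$, hence constant, and it is zero because the volume of $M$ is finite. Thus $df$ is triangular with isometric diagonal blocks. It follows that $\|df^k\|\le1+Ck$, whence $\htop(f)=0$.
\end{proof}

\section{Manifolds with a shell}

Let $M$ be a compact complex manifold of dimension $n\ge3$ with a shell $\Sigma$, and let $\tilde M$ be the $\ZM$-cover defined by its class. Choose the generator $\gamma$ and a function $\rho$ with $\rho\circ\gamma=\rho-1$ so that $\{\rho=0\}$ is a lift of $\Sigma$, along which $\{\rho<0\}$ is strictly pseudoconvex. We write $U_t:=\{\rho<t\}$.

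We recall Kato's description of $\tilde M$, see \cite{ka2}. By the theorem of Rossi and Andreotti--Siu \cite{ro,as}, $\Sigma$ bounds a unique normal Stein space $X$, which we view as a bounded subset of $\CM^N$. Replacing $U_{-m}$ by a copy $\sigma_m(X)$ of $X$ turns $U_0$ into a strictly pseudoconvex space $X_m$. Its Remmert reduction is a proper modification $p_m:X_m\to X$, with connected fibres, which is an isomorphism near the boundary. By analytic continuation the $p_m$ define a holomorphic map $p:U_0\to X$, and $F:=p_1\circ\sigma_1$ satisfies
$$F\circ p=p\circ\gamma,\qquad F^m=p_m\circ\sigma_m,\qquad F(X)\Subset X.$$
By Montel's theorem and the maximum principle, $F^*$ contracts the oscillation of bounded holomorphic functions by a fixed factor. So the sets $F^m(X)$ shrink to a point $0\in X$. Let $\m$ be the maximal ideal of $\cO_{X,0}$, and put
$$K:=p^{-1}(0).$$

Over a compact subset of $X\setminus\{0\}$, the map $p$ coincides with $p_m$ for large $m$. As $X$ is normal, bounded holomorphic functions on $p^{-1}(V)$ therefore descend to $V$, for every open $V\subset X$. Moreover, every open set containing $K$ and some $U_{-m}$ contains $p^{-1}(V)$ for some neighbourhood $V$ of $0$. Consequently:
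\begin{itemize}
\item[$(*)$] a biholomorphism $\tau$ of $\tilde M$ which commutes with $\gamma$ and sends $K$ into $U_0$ induces a holomorphic germ $\hat\tau:(X,0)\to(X,0)$, commuting with $F$, such that $\hat\tau\circ p=p\circ\tau$.
\end{itemize}
The fibre $p_m^{-1}(0)$ is connected and contains $\sigma_m(0)$. Hence $K$ has no isolated point, and $K=\emptyset$ if $F$ is an immersion at $0$.

A biholomorphism $f$ of $M$ fixing the class of $\Sigma$ has lifts $\tilde f$ which commute with $\gamma$. Our first aim is to apply $(*)$ to all the iterates of $f$ at once.

\begin{elem}\label{lift}
After replacing $f$ by a power, there are a lift $\tilde f$ and an integer $t_0$ such that $\tilde f^L(K)\subset U_{t_0}$ for every $L\in\ZM$.
\end{elem}

\begin{proof}
We may assume $K\ne\emptyset$. Call \emph{exceptional} a closed irreducible analytic subset $Y\subset\tilde M$, of positive dimension, which lies in some $U_t$. If $Y\subset U_0$, then $p$ is constant on $Y$ by the maximum principle, since $p$ tends to $0$ as $\rho\to-\infty$. So $Y$ lies in the set $E$ of points of $U_0$ which are not isolated in their $p$-fibre.

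The set $E$ is a closed analytic subset of $\tilde M$, and only finitely many of its components are not contained in $U_{-1}$. It follows that there are finitely many maximal exceptional sets modulo $\gamma$, and that for some $t_0\ge0$ every exceptional $Y\subset U_0$ lies in a maximal one contained in $U_{t_0}$.

Let $\mathcal Y$ be the family of maximal exceptional sets $Y$ such that $\gamma^tY\subset K$ for large $t$. The set $K$ is covered by the members of $\mathcal Y$ lying in $U_{t_0}$. Any lift $\tilde f$ permutes $\mathcal Y$, as one sees by applying $(*)$ to $\gamma^t\tilde f^{\pm1}$ for large $t$. Passing to a power of $f$, we get
$$\tilde f(Y)=\gamma^{s(Y)}Y\qquad\text{for all }Y\in\mathcal Y,$$
where $s$ is constant on $\gamma$-orbits. We choose the lift for which $\min s=0$. It suffices to prove that $s\equiv0$.

Suppose that $s(Y_1)=0$ and $s(Y_2)=s>0$, where we may take $Y_1,Y_2\subset K$. For $L\ge0$ the map $\tau_L:=\gamma^{t_0}\tilde f^L$ satisfies $(*)$. For an irreducible $Y\subset K$ and $h\in\cO_{X,0}$, let $v_Y(h)$ be the order of $h\circ p$ at a general point of $Y$. By \eqref{izumi} we have $\ord_0\le v_Y\le a_Y\ord_0$. Therefore
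\begin{align*}
\ord_0(h\circ F^{t_0+sL})&\le v_{Y_2}(h\circ F^{t_0+sL})=v_{Y_2}(h\circ\hat\tau_L)\\
&\le a_{Y_2}v_{Y_1}(h\circ\hat\tau_L)=a_{Y_2}v_{\gamma^{t_0}Y_1}(h)\le C\,\ord_0(h),
\end{align*}
with $C$ independent of $L$ and $h$.

On the other hand, $K\ne\emptyset$, so $F^*$ is not bijective on $\m/\m^2$. For every $k$, the generalized kernel of $F^*$ on $\m/\m^k$ maps onto its generalized kernel on $\m/\m^2$. So there is $h\in\m\setminus\m^2$ with $h\circ F^l\in\m^k$ for all large $l$. For $k>C$ this is a contradiction.
\end{proof}

For $0<|\lambda|<1$, let $V_\lambda$ be the space of holomorphic functions on $\tilde M$ killed by a power of $\gamma^*-\lambda$. It is invariant under $\tilde f^*$.

\begin{elem}\label{eigen}
The space $V_\lambda$ is finite-dimensional. Its elements descend to $X$, and their classes fill the generalized $\lambda$-eigenspace of $F^*$ in $\m/\m^2$.
\end{elem}

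\begin{proof}
The operator $F^*$ is compact, with spectral radius less than $1$, on the Banach space of bounded holomorphic functions on $X$ vanishing at $0$. This space maps onto $\m/\m^2$, and the Riesz projections commute with this map. It remains to identify the generalized $\lambda$-eigenspace of $F^*$ with $V_\lambda$. An element of $V_\lambda$ tends to $0$ as $\rho\to-\infty$, so it descends to $X$. Conversely, if $h$ is in that eigenspace, then $h\circ p$ extends to $U_l$ as $((F^*)^{-l}h)\circ p\circ\gamma^l$.
\end{proof}

The function $\rho\circ\tilde f-\rho$ descends to $M$. The next lemma bounds all its Birkhoff sums on a subvariety in terms of its mean for a single Zariski dense measure.

\begin{elem}\label{drift}
Let $\tilde f$ be as in Lemma \ref{lift}. Let $Z\subset M$ be an $f$-invariant irreducible analytic subset, whose preimage $\tilde Z$ has finitely many irreducible components. Let $\mu$ be an ergodic measure on $Z$ which vanishes on all proper invariant analytic subsets, and suppose that $\delta:=\int(\rho\circ\tilde f-\rho)\,d\mu\ge0$. Then for every $\e>0$ there is $C_\e$ such that
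$$\rho(\tilde f^kx)\le\rho(x)+(\delta+\e)k+C_\e\qquad\text{for all }x\in\tilde Z,\ k\ge0.$$
\end{elem}

\begin{proof}
Let $\mathcal I\subset\m$ be the ideal of germs $h$ such that $h\circ p$ vanishes on $\tilde Z$, and put $T:=\m/(\m^2+\mathcal I)$. Choose $L$ so large that $m:=\lceil(\delta+\e/2)L\rceil$ satisfies $t_0+\dim T\le m\le(\delta+\e)L$. The germ $\hat\tau$ induced by $\tau:=\gamma^m\tilde f^L$ preserves $\mathcal I$. We claim that its eigenvalues on $T$ have modulus less than $1$.

We decompose $T$ into generalized eigenspaces of $F^*$. Since $\hat\tau$ is the composition of $F^{m-t_0}$ with a germ commuting with $F$, it acts by zero on the generalized kernel. By Lemma \ref{eigen}, any other generalized eigenspace is a quotient of the space $V_\lambda|_{\tilde Z}$ of restrictions to $\tilde Z$. The eigenvalues of $\tau^*$ on this space are the numbers $\lambda^m\nu^L$, where
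$$h\circ\gamma=\lambda h,\qquad h\circ\tilde f=\nu h$$
for some non-zero $h\in V_\lambda|_{\tilde Z}$. Put $\kappa:=-\log|\lambda|>0$. Then $|h|\le Ce^{\kappa\rho}$ on $\tilde Z$. The zeros of $h$ project to a proper invariant analytic subset of $Z$. So there is $x\in\tilde Z$ with $h(x)\ne0$ and $\rho(\tilde f^kx)/k\to\delta$. From $|\nu|^k|h(x)|\le Ce^{\kappa\rho(\tilde f^kx)}$ we get $|\nu|\le e^{\kappa\delta}$. Thus $|\lambda^m\nu^L|\le e^{\kappa(\delta L-m)}<1$, which proves the claim.

Let $\xi=(\xi_1,\dots,\xi_e)$ be germs inducing a basis of $T$. By Nakayama's lemma they generate $\m$ modulo $\mathcal I$. On $p(\tilde Z\cap U_0)$, near $0$, we thus have $|z|\le C|\xi(z)|$ and $\xi\circ\hat\tau=B\xi+O(|\xi|^2)$, where the matrix $B$ is a strict contraction for a suitable norm. Hence $\tau$ maps $\tilde Z\cap p^{-1}(V)$ into itself for some neighbourhood $V$ of $0$. Since $p^{-1}(V)$ contains some $U_{-t}$ and $\tau$ commutes with $\gamma$, we obtain $\rho(\tilde f^{Lj}x)\le\rho(x)+mj+C$ for all $x\in\tilde Z$ and $j\ge0$. The lemma follows.
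\end{proof}

We can now prove the central result.

\begin{ath}\label{shell}
Let $M$ be a compact complex manifold of dimension $n\ge3$ containing a shell. Then every biholomorphism $f$ of $M$ which fixes the class of the shell has zero entropy.
\end{ath}

\begin{proof}
Suppose that $\htop(f)>0$. We may replace $f$ by non-zero powers, so we assume that Lemma \ref{lift} holds for $f$. Let $Z$ be a periodic irreducible analytic subset of minimal dimension $q$ on which the entropy is positive. We may assume that $f(Z)=Z$. Choose an ergodic measure $\mu$ on $Z$ with $h_\mu(f)>0$. By minimality, $\mu$ vanishes on proper invariant analytic subsets of $Z$.

The group $\langle\gamma\rangle$ acts transitively on the irreducible components of the preimage $\tilde Z$. If it acts freely, these components are compact. One of them lies in $U_0$, is contracted by $p$, and is preserved by some $\gamma^s\tilde f$. Lemma \ref{contracted} then gives $\htop(f|_Z)=0$, a contradiction.

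So $\tilde Z$ has finitely many components, each invariant under a power of $\gamma$. None of them lies in the set $E\subset U_0$ of non-isolated points of the fibres of $p$, so $p|_{\tilde Z}$ has rank $q$ on a dense open subset of $\tilde Z\cap U_0$. Replacing $\tilde f$ by its inverse if necessary, we assume $\delta\ge0$, so that Lemma \ref{drift} applies. We now replace $Z$ by an equivariant desingularization, to which $f$, $\mu$, the cover, $\rho$ and $p$ lift. We are then in the setting of Lemmas \ref{volume} and \ref{jacobian}, with $P=p$.

Fix $\e>0$. By the theorems of Birkhoff and Egorov, there are a standard chart $\f$ and a compact set $\tilde A\subset\f(\Delta_1)$, whose projection $A$ has positive measure, such that
$$\rho(\tilde f^jx)\ge\rho(x)+(\delta-\e)j-C_\e\qquad\text{for all }x\in\tilde A,\ j\ge0.$$
For small $r$, independent of $k$, the set $B_k(A,r)$ is the projection of a set $\f(\Omega_k)$, with $\Omega_k\subset\Delta_1$, on which the same inequality holds for $j<k$ with $C_\e+2$ in place of $C_\e$.

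By Lemma \ref{drift}, we can choose integers $m_j=(\delta+\e)j+O(1)$ such that the maps $G_j:=\gamma^{m_j}\tilde f^j\f$ send $\Delta_2$ into $\{\rho\le-2\}$. For $j<k$ we then have
$$-l\le\rho\circ G_j\le-2\quad\text{on }\Omega_k,\qquad\text{where }l:=2\e k+C'_\e .$$

There is a constant $\Lambda$, independent of $\e$, such that for large $k$ the density of $\f^*\omega_k^q$ is at most $\Lambda^k$, and the injective maps $G_j$, $j<k$, have Jacobian at least $\Lambda^{-k}$. Apply Lemma \ref{jacobian} with $t=C_1k$, where $C_1>2\log\Lambda$, and put $D:=C^lt$. The points of $\Omega_k$ at which $\mathcal J\circ G_j<e^{-D}$ for some $j<k$ contribute at most $Ckl\Lambda^{2k}e^{-t}$ to the integral of $\f^*\omega_k^q$. This is less than $1$ for large $k$.

On the remaining points we expand $\f^*\omega_k^q$ into $k^q$ terms $G_{j_1}^*\omega\wedge\dots\wedge G_{j_q}^*\omega$, and we apply Lemma \ref{volume} to each of them. We obtain
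$$\int_{B_k(A,r)}\omega_k^q\le1+k^q\,(l\,C^lC_1k)^{C},$$
where $C$ does not depend on $\e$. Lemma \ref{gromov} gives $h_\mu(f)\le2\e\,C\log C$. As $\e$ is arbitrary, $h_\mu(f)=0$, a contradiction.
\end{proof}

Putting together Theorem \ref{potential}, Lemma \ref{ot} and Theorem \ref{shell}, we get:

\begin{ath}\label{main}
Let $M_0$ be a compact LCK manifold with potential, a Kato manifold, or an OT manifold $(\HM^s\times\CM)/\Gamma$. Let $\pi:M\to M_0$ be a modification, with $M$ smooth, which is an isomorphism outside finitely many fibres (for instance the identity). Then every biholomorphism $f$ of $M$ has zero topological entropy.
\end{ath}

\begin{proof}
If $n=2$, then $M$ is not K\"ahler and the result is in \cite{ca}. Let $n\ge3$. If $M_0$ is a Kato manifold, then $b_1(M)=1$, and a sphere avoiding the finitely many points is a shell in $M$. Its class is fixed by $f^2$, and Theorem \ref{shell} applies.

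In the other two cases $M_0$ contains no rational curve, so meromorphic maps from manifolds to $M_0$ are holomorphic. Hence $\pi\circ f=f_0\circ\pi$ for a biholomorphism $f_0$ of $M_0$, and $\htop(f_0)=0$ by Theorem \ref{potential} or Lemma \ref{ot}. An ergodic measure for $f$ is either isomorphic to an invariant measure for $f_0$, or carried by the positive-dimensional fibres of $\pi$. In the latter case its entropy vanishes by Lemma \ref{contracted}.
\end{proof}

\begin{ecor}\label{nilp}
For $M$ as in Theorem \ref{main}, a finite index subgroup of $\mathrm{H}(M,J)$ acts on $H^*(M,\RM)$ by unipotent transformations. In particular, the image of $\mathrm{H}(M,J)$ in $\mathrm{GL}(H^*(M,\RM))$ is virtually nilpotent.
\end{ecor}

\begin{proof}
We argue as in the K\"ahler case (compare \cite{dloz}). By Yomdin's theorem \cite{yo}, every eigenvalue $\zeta$ of $f^*$ has modulus at most $1$. If $f^*$ is the identity modulo $3$ on the lattice of integral classes, then $(\zeta-1)/3$ is an algebraic integer all of whose conjugates have modulus less than $1$. So $\zeta=1$, and the last assertion follows from Kolchin's theorem.
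\end{proof}

\end{document}
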